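\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{defin}{Definition}
\newtheorem{cnstr}{Construction}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title{\textbf{Optimal Locally Repairable Codes of Every Length\\ over Fields of Subexponential Size}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Locally repairable codes (LRCs) rebuild a lost symbol from at most $r$ others. Tamo, Papailiopoulos and Dimakis constructed optimal $(n,k,r)$ LRCs for lengths divisible by $r+1$, with $O(k\log n)$ bits per symbol, and asked about other lengths and smaller fields. Small fields are now available when the repair groups can be taken disjoint. For many parameters, however, optimality forces the groups to overlap, and there the known constructions need fields that can be exponential in $n$. We prove that for \emph{all} $(n,k,r)$ the largest possible distance is attained by a linear code with
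$O(\min\{r,(n/r)^6\}\log n)$ bits per symbol. The field size is therefore always $2^{O(n^{6/7}\log n)}$, and it is polynomial when the number of repair groups is bounded. The construction combines Reed-Solomon global parities with random local parities from a space of small dimension. For a bounded number of groups it can be made explicit. We also give parameters for which no optimal LRC, over any field, is a subcode of a Reed-Solomon code of the same distance.
\end{abstract}

\section{Introduction}

A storage system that spreads an erasure-coded file over many nodes spends most of its repair effort on single failures. It is therefore useful to limit the number of nodes that one repair contacts. An $(n,k,r)$ \emph{locally repairable code} (LRC) over an alphabet of size $q$ consists of $q^k$ words of length $n$, in which every symbol is a function of at most $r$ other symbols. Its minimum distance satisfies \cite{GHSY,PD}
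\begin{equation}
d\le d^*:=n-k-\left\lceil \frac kr\right\rceil+2. \label{eq:bound}
\end{equation}
This bound is not always attainable. We write $D(n,k,r)$ for the largest distance of an $(n,k,r)$ LRC, linear or not, over any alphabet, and call a code \emph{optimal} if it has this distance.

Tamo, Papailiopoulos and Dimakis \cite{TPD} attained \eqref{eq:bound} whenever $r+1$ divides $n$, over a field of size $n^{O(k)}$. They left two problems open: other lengths, and small fields. Later work has made progress on each, but has not solved them together.

For small fields, Tamo and Barg \cite{TB} found subcodes of Reed-Solomon (RS) codes that attain \eqref{eq:bound} with $q$ close to $n$, given a suitable partition of the field. Shortening extends these codes to other lengths, with distance $d^*$ or $d^*-1$ \cite{ZY,KBTY}. The matching upper bound in those works assumes disjoint repair groups.

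For general lengths, overlapping groups can do better. Song \emph{et al.} \cite{SDYL} attained $d^*$ in two overlapping ranges, with $q\ge\binom{n}{k-1}$. Wang and Zhang \cite{WZ} settled a range that includes $r\le\sqrt n-1$, over binary extension fields of degree at least $r\lceil n/(r+1)\rceil$. Further ranges appear in \cite{WFEH,CFMST}. Finally, Khabbazian \cite{Kh} proved that a linear code of distance $d^*$ exists exactly when a certain multigraph does, and that a field of size $O(n^{d^*})$ then suffices. All these field sizes can be exponential in $n$, even with five repair groups.

{\bf Our Contribution:}
For every $(n,k,r)$ we obtain an optimal linear LRC over a field of size
$$q\le n^{O(\min\{r,\,(n/r)^6\})}\le 2^{O(n^{6/7}\log n)}.$$
This removes the divisibility hypothesis of \cite{TPD} and replaces its exponent $O(k)$ by $O(\min\{r,(n/r)^6\})$. To our knowledge it is the first subexponential bound that holds for all parameters. It is polynomial when $n/r$ is bounded. The gain over the state of the art is in the overlapping case; the other parameters are covered by \cite{TB,KBTY}.

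The main difficulty is that there are exponentially many erasure patterns. We choose the local parities so that all these patterns give rise to only $n^{O((n/r)^6)}$ different determinants. This rests on a stability lemma, which shows that the multigraph of overlaps can be taken nearly uniform. The general construction is randomized, and we do not reach a polynomial field size for all parameters.

The closest earlier work is \cite{Kh}, whose multigraph criterion we use. We include a short proof of its necessity that also covers nonlinear codes. Polynomials that vanish on prescribed sets of coordinates are familiar from work on support-constrained MDS codes \cite{DSY}. Cosets of multiplicative subgroups come from \cite{TB}, and the use of an extension field to keep determinants nonzero appears in \cite{TPD,GHJY}. Han, Yildiz and Hassibi \cite{HYH} gave a prescribed parity-check pattern whose optimal distance no RS subcode attains. Our example in Section~\ref{sec:more} shows this for LRCs even when the repair groups may be chosen freely.

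Section~\ref{sec:code} gives the construction and the main theorem. Section~\ref{sec:graphs} studies the multigraphs, and Section~\ref{sec:opt} proves the theorem. Section~\ref{sec:more} gives the explicit version and the result on RS subcodes.

\section{Code Construction}\label{sec:code}

Throughout, we put
$$s=r+1,\quad g=\lceil n/s\rceil,\quad b=gs-n,\quad k_1=\lceil k/r\rceil,\quad k_2=k_1r-k,\quad t=g-k_1,$$
and assume $1\le r<k\le n-g$.\footnote{For $k\le r$ and $k<n$, RS codes are optimal. No LRC has $k>n-g$; see Lemma~\ref{lem:nec}.} Then $0\le b\le r$, $0\le k_2<r$ and $2\le k_1\le g$. The code will have $g$ local parities and $h$ global parities, where
\begin{equation}
h=n-k-g=tr+k_2-b\ge0,\qquad d^*=h+t+2. \label{eq:h}
\end{equation}

\begin{defin}
A loopless multigraph on $[g]$ is \emph{admissible} if it has $b$ edges and every set of $k_1$ vertices spans at most $k_2$ edges.
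\end{defin}

The case of interest, which we call the \emph{overlapping case}, is that $b>k_2$ and an admissible multigraph exists. In this case $t\ge1$, by \eqref{eq:h}. For instance, it occurs whenever $k_2<b\le\binom g2\lfloor k_2/\binom{k_1}2\rfloor$.

Fix an admissible multigraph with edge multiplicities $m_{uv}$. Divide the coordinates into \emph{cells}: a cell $A_{uv}$ of size $m_{uv}$ for each adjacent pair, and a cell $A_v$ of size $s-\deg v\ge1$ for each vertex. The sizes add up to $gs-b=n$. The \emph{repair group} $R_v$ is the union of $A_v$ and all the cells $A_{uv}$, so $|R_v|=s$.

We identify the coordinates with $n$ distinct nonzero field elements. For $T\subseteq[g]$ let
$$Y(T)=\{\alpha:\ \alpha\notin R_v\text{ for all }v\notin T\},\qquad P_T(x)=\prod_{\alpha\in Y(T)}(x-\alpha).$$
Each $Y(T)$ is a union of cells, and $P_\emptyset=1$. When the coordinates lie in a field $\F_p$, define
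$$V_j=\spn_{\F_p}\{x^iP_T:\ 0\le i\le j,\ |T|\le t\},\qquad \Lambda=\sum_{\text{cells }A}\dim V_{2t}|_A,$$
where $|_A$ denotes evaluation on $A$. Let $\cL_v$ be the space of vectors in $\F_p^n$ that vanish outside $R_v$ and whose restriction to each cell $A\subseteq R_v$ lies in $V_t|_A$. Different cells may use different polynomials.

\begin{cnstr}\label{con}
Choose vectors $\ell_1,\dots,\ell_g\in\F_q^n$ independently by one of the following rules.
\begin{itemize}
\item \emph{Rule A.} The coordinates lie in $\F_q$, and $\ell_v$ is uniform among the vectors that vanish outside $R_v$.
\item \emph{Rule B.} The coordinates lie in $\F_p$, $q=p^{\Lambda+2}$, and $\ell_v$ is uniform in the $\F_q$-span of $\cL_v$.
\end{itemize}
The code is any $k$-dimensional space of vectors $c\in\F_q^n$ that satisfy
\begin{align}
\textstyle\sum_\alpha \ell_v(\alpha)c_\alpha&=0, \qquad v\in[g],\label{eq:local}\\
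\textstyle\sum_\alpha \alpha^ic_\alpha&=0, \qquad t+1\le i\le t+h.\label{eq:global}
\end{align}
\end{cnstr}

{\bf Remarks}
\begin{itemize}
\item There are $g+h=n-k$ equations, so such a space exists.
\item The code has locality $r$ if every coordinate is nonzero in some $\ell_v$. Under either rule this fails with probability at most $n/q$. For Rule B, note that $1\in V_t$.
\item For example, let $(n,k)=(5r+3,3r-1)$ with $r\ge2$. Then $g=5$, $b=2$, $k_1=3$, $k_2=1$, and two disjoint edges form an admissible multigraph. The field sizes quoted in the introduction are exponential in $n$ here, while Rule B gives a polynomial one.
\end{itemize}

\begin{theo}\label{th:main}
Let $1\le r<k\le n-g$. Then $D(n,k,r)=d^*$ if an admissible multigraph exists, and $D(n,k,r)=d^*-1$ otherwise. This distance is attained by a linear code over a field $\F_q$ with
$$\log q=O\big(\min\{r,(n/r)^6\}\log n\big)=O\big(n^{6/7}\log n\big),$$
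where the implied constants are absolute. More precisely, outside the overlapping case a prime field of size $n^{O(1)}$ suffices. In the overlapping case, Construction~\ref{con} has locality $r$ and distance $d^*$ with probability at least $1-2/n$ in each of the following settings:
\begin{enumerate}
\item Rule A, over any field of size $q\ge n^{4r+3}$;
\item Rule B, for a suitable multigraph, prime $p\le n^{O(1)}$ and choice of coordinates, for which $q\le p^{33g^6+2}$.
\end{enumerate}
\end{theo}

For linear codes, the first sentence of the theorem is due to \cite{Kh}. The new assertion is the field size. The proof has a combinatorial part, in Section~\ref{sec:graphs}, and an algebraic part, in Section~\ref{sec:optimalityB}.

\section{Multigraphs and Locally Repairable Codes}\label{sec:graphs}

\subsection{Connections to Code Distance}

\begin{lem}\label{lem:nec}
Every $(n,k,r)$ LRC has $k\le n-g$. If it has distance $d^*$, then an admissible multigraph exists.
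\end{lem}

\begin{IEEEproof}
For $v=1,\dots,g$, pick a coordinate $i_v$ outside $R_1\cup\dots\cup R_{v-1}$, and let $R_v$ consist of $i_v$ and at most $r$ coordinates that determine it. This is possible because $(g-1)s<n$. For $K\subseteq[g]$ write $R_K=\bigcup_{v\in K}R_v$. The set $R_v$ contains no $i_u$ with $u>v$. Hence the symbols $i_v$, $v\in K$, can be computed in increasing order from the other symbols of $R_K$. Taking $K=[g]$ gives $k\le n-g$.

Suppose the distance is $d^*$, and let $|K|=k_1$. If $|R_K|<k+k_1$, enlarge $R_K$ to a set of exactly $k+k_1-1$ coordinates. This set is determined by $k-1$ of its symbols, so two codewords agree on it and the distance is less than $d^*$. Thus $|R_K|\ge k+k_1$.

Put $s-|R_v|$ loops at each vertex $v$. For each coordinate of $R_v$ that lies in an earlier set, join $v$ to the first set containing that coordinate. There are $gs-|R_{[g]}|\ge b$ edges in all, counting loops. A set $K$ of size $k_1$ spans at most
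$$\sum_{v\in K}\Big(s-\Big|R_v\setminus\bigcup_{u\in K,\,u<v}R_u\Big|\Big)=k_1s-|R_K|\le k_2$$
of them. Now move one end of each loop to another vertex, and delete edges until $b$ remain. Neither step increases the number of edges spanned by any set.
\end{IEEEproof}

Conversely, admissibility gives the following two facts about the groups of Section~\ref{sec:code}.

\begin{lem}\label{lem:hall}
In the overlapping case $k_1\le2r-1$, and
\begin{equation}
|Y(T)|\le h+|T|\qquad\text{whenever }|T|\le t. \label{eq:hall}
\end{equation}
\end{lem}

\begin{IEEEproof}
Any $k_2+1$ edges cover at most $2k_2+2$ vertices. Since $b>k_2$, admissibility forces $k_1\le2k_2+1\le 2r-1$.

If $|T|=t$, the $k_1$ groups outside $T$ cover at least $k_1s-k_2=k+k_1$ coordinates. Hence $|Y(T)|\le n-k-k_1=h+t$. Removing a vertex $v$ from $T$ removes the nonempty cell $A_v$ from $Y(T)$, which gives \eqref{eq:hall} for smaller sets.
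\end{IEEEproof}

\subsection{Nearly Uniform Multigraphs}

Finding admissible multigraphs includes the open problem of finding the densest graphs of a given girth \cite{Kh}, so we cannot hope to list them. The next lemma supplies all the structure we need. For a multigraph with $b$ edges, put
$$\bar m=b\Big/\binom g2,\qquad \epsilon_{uv}=m_{uv}-\bar m,\qquad \delta_v=\sum_{u\ne v}\epsilon_{uv}=\deg v-\frac{2b}g .$$

\begin{lem}\label{lem:uniform}
In the overlapping case, some admissible multigraph satisfies $\sum_{u<v}|\epsilon_{uv}|\le9g^3$.
\end{lem}

\begin{IEEEproof}
Let $\kappa=\min\{k_1,t\}$ and $\epsilon(K)=\sum_{\{u,v\}\subseteq K}\epsilon_{uv}$. Admissibility says that $\epsilon(K)\le\phi$ for every $k_1$-set $K$, where $\phi=k_2-\bar m\binom{k_1}2$.

We first try a balanced multigraph. Give every pair multiplicity $\lfloor\bar m\rfloor$, and add the remaining edges as a simple graph with the least possible sum of squared degrees. Its degrees differ by at most one, since otherwise moving an edge would lower that sum. Thus $|\epsilon_{uv}|<1$ and $|\delta_v|<1$. For a $k_1$-set $K$ with complement $T$ we get both
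$$\epsilon(K)\le\binom{k_1}2\qquad\text{and}\qquad \epsilon(K)=\epsilon(T)-\sum_{v\in T}\delta_v\le\binom t2+t .$$
So $\epsilon(K)\le\kappa^2$, and the balanced multigraph is admissible if $\phi\ge\kappa^2$. It is also admissible if $t=1$: admissibility is then a lower bound on the minimum degree, which the balanced multigraph maximizes.

We may therefore assume $\kappa\ge2$ and $\phi<\kappa^2$, so that $g\ge4$. We show that \emph{every} admissible multigraph then satisfies the claim.

Averaging over the $k_1$-sets that contain a vertex $v$ gives
$$\kappa^2\ge\E[\epsilon(K)\mid v\in K]=\frac{(k_1-1)t}{(g-1)(g-2)}\,\delta_v .$$
As $(k_1-1)t\ge\kappa^2/2$, we have $\delta_v\le2g^2$. The $\delta_v$ sum to zero, so
\begin{equation}
\sum_v|\delta_v|\le4g^3. \label{eq:deg}
\end{equation}

For four distinct vertices put $\Delta(u,u',v,v')=\epsilon_{uv}-\epsilon_{uv'}-\epsilon_{u'v}+\epsilon_{u'v'}$. Let $\nu=\lfloor\kappa/2\rfloor\ge\kappa/3$. Choose uniformly at random $\nu$ disjoint quadruples $(u_i,u_i',v_i,v_i')$ and a set $K_0$ of $k_1-2\nu$ further vertices. This uses $k_1+2\nu\le g$ vertices. Given signs $x_i,y_i\in\{\pm1\}$, form $K$ from $K_0$ by adding $u_i$ or $u_i'$ according to $x_i$, and $v_i$ or $v_i'$ according to $y_i$.

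Then $\epsilon(K)$ is a multilinear polynomial of degree at most two in the signs. The coefficient of $x_iy_i$ is $\Delta_i/4$, where $\Delta_i$ is the value of $\Delta$ on the $i$-th quadruple. Let $\epsilon_0$ be the constant term. Take the $x_i$ independent and uniform, and set $y_i=x_i$ if $\Delta_i\ge0$ and $y_i=-x_i$ otherwise. All other nonconstant monomials have mean zero, so
$$\epsilon_0+\frac14\sum_{i=1}^\nu|\Delta_i|\le\kappa^2 .$$
Over the random choice of vertices, the mean of $\epsilon_0$ is the mean of $\epsilon(K)$ over all $k_1$-sets, which is zero. Hence a uniform quadruple satisfies $\E|\Delta|\le4\kappa^2/\nu\le12\kappa\le6g$.

Finally, fix $u,v$ and average over $u',v'$:
\begin{align*}
\E[\Delta\mid u,v]&=\epsilon_{uv}-\frac{\delta_u-\epsilon_{uv}}{g-2}-\frac{\delta_v-\epsilon_{uv}}{g-2}+\frac{\epsilon_{uv}-\delta_u-\delta_v}{\binom{g-2}2}\\
&=\frac{g-1}{g-3}\left(\epsilon_{uv}-\frac{\delta_u+\delta_v}{g-2}\right).
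\end{align*}
Summing over pairs and using \eqref{eq:deg}, we obtain
$$\sum_{u<v}|\epsilon_{uv}|\le6g\binom g2+\frac{g-1}{g-2}\sum_v|\delta_v|\le3g^3+6g^3 .$$
\end{IEEEproof}

\section{Optimality of the Code Construction}\label{sec:opt}

We use three standard results.
\begin{itemize}
\item \emph{Rado's theorem} \cite{Rado}, in its deficiency form \cite[Sec.~11.2]{Oxley}. For subspaces $E_1,\dots,E_g$ of a finite-dimensional vector space, the largest rank of a family $(e_v)$ with $e_v\in E_v$ is $\min_{T\subseteq[g]}\big(|T|+\dim\sum_{v\notin T}E_v\big)$.
\item \emph{The Schwartz--Zippel lemma} \cite{Schwartz}. A nonzero polynomial of total degree $j$ vanishes at a uniform point over $\F_q$ with probability at most $j/q$.
\item \emph{Linnik's theorem} \cite{Linnik}. For every $N\ge2$ there is a prime $p\equiv1\pmod N$ with $p\le N^{O(1)}$.
\end{itemize}

\subsection{Disjoint Groups}

The first lemma is the shortened Tamo--Barg construction \cite{TB,KBTY}, written in terms of parity checks. We include it to cover every residue of $n$.

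\begin{lem}\label{lem:TB}
Over a prime field of size $n^{O(1)}$ there is a linear $(n,k,r)$ LRC of distance at least $d^*$ if $b\le k_2$, and at least $d^*-1$ if $b>k_2$.
\end{lem}

\begin{IEEEproof}
Take a prime $p\equiv1\pmod{gs}$ of size $n^{O(1)}$. The repair groups are $g$ cosets of the subgroup of $\F_p^*$ of order $s$, with $b$ points removed from one of them. Let $d$ be the claimed distance. Require the symbols of each group to sum to zero, and require $\sum_\alpha\alpha^ic_\alpha=0$ for $0<i\le d-2$ with $s\nmid i$. Since $\alpha^s$ is constant on each group, this equation then holds for all $0\le i\le d-2$. The distance is therefore at least $d$.

There are $g+d-2-\lfloor(d-2)/s\rfloor$ equations. By \eqref{eq:h}, $d^*-2=ts+k_2-b$. So the floor is at least $t$ in the first case and at least $t-1$ in the second. In both cases there are at most $g+h=n-k$ equations.
\end{IEEEproof}

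For the rest of this section we are in the overlapping case. By \eqref{eq:h}, we must exclude nonzero codewords of weight at most $h+t+1$. The equations \eqref{eq:global} define a generalized RS code of distance $h+1$. Its words supported within a given set of size $h+i$ form a space of dimension $i$.

\subsection{Small Locality}

\begin{prop}\label{prop:A}
Under Rule A with $q\ge n^{4r+3}$, the distance is less than $d^*$ with probability at most $1/n$.
\end{prop}

\begin{IEEEproof}
Fix a set $S$ of size $h+i$, where $1\le i\le t+1$. Let $T$ be the set of groups that meet $S$, and put $j=|T|$ and $\lambda=j-i+1$. We have $S\subseteq Y(T)$. If $j\le t$ then $i\le j$ by \eqref{eq:hall}, and otherwise $i\le t+1\le j$. Thus $\lambda\ge1$.

Up to scaling, at most $q^{i-1}$ solutions of \eqref{eq:global} have support exactly $S$. Each satisfies \eqref{eq:local} with probability $q^{-j}$. So $S$ is the support of a codeword with probability at most $q^{-\lambda}$.

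We now count the sets $S$ with given $i$ and $j$. Since $|Y(T)|\le js$,
$$0\le|Y(T)\setminus S|\le js-h-i=(j-t)r+(\lambda-1)+(b-k_2).$$
Here $(\lambda-1)+(b-k_2)\le\lambda-1+r\le\lambda r$. Also $j-t\le\lambda$, because $i\le t+1$. It follows that $|Y(T)\setminus S|\le2\lambda r$ and that $t-j\le\lambda$. By Lemma~\ref{lem:hall},
$$g-j=k_1+(t-j)\le2r-1+\lambda\le2\lambda r .$$
Hence there are at most $n^{2\lambda r}$ choices for the complement of $T$, and then at most $n^{2\lambda r}$ choices for $S$. Each pair $(i,j)$ contributes at most $(n^{4r}/q)^\lambda\le n^{-3}$, and there are at most $n^2$ pairs.
\end{IEEEproof}

\subsection{Few Groups}\label{sec:optimalityB}

Suppose the coordinates lie in $\F_p$. For a set $S$ of $h+t+1$ coordinates, define $e^S\in\F_p^n$ by
$$e^S_\alpha=\alpha^{-t-1}\prod_{\beta\in S\setminus\{\alpha\}}(\alpha-\beta)^{-1}\quad(\alpha\in S),\qquad e^S_\alpha=0\quad(\alpha\notin S).$$
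By Lagrange interpolation, $\sum_\alpha\alpha^ie^S_\alpha=0$ for $t+1\le i\le h+2t$. So the vectors $(\alpha^je^S_\alpha)_\alpha$, $0\le j\le t$, are a basis of the solutions of \eqref{eq:global} supported within $S$. Put
$$\rho_S(w)=\Big(\sum_\alpha w(\alpha)\,\alpha^je^S_\alpha\Big)_{0\le j\le t},$$
and let $M_S$ be the $g\times(t+1)$ matrix with rows $\rho_S(\ell_v)$. If $M_S$ has rank $t+1$, then no nonzero codeword is supported within $S$.

Write each $\ell_v$ in a fixed basis of $\cL_v$, and regard its coefficients as variables. Then $M_S$ is a matrix of linear forms over $\F_p$.

\begin{lem}\label{lem:rado}
For every $S$, some minor of $M_S$ of order $t+1$ is a nonzero polynomial.
\end{lem}

\begin{IEEEproof}
By Rado's theorem, it suffices to prove that
$$\dim\sum_{v\notin T}\rho_S(\cL_v)\ge t+1-|T|\qquad\text{whenever }|T|\le t .$$
Consider the polynomials $w=fP_T$ with $\deg f\le t-|T|$. They form a subspace of $V_t$ of dimension $t+1-|T|$.

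Each $w$ vanishes on $Y(T)$. Every cell outside $Y(T)$ lies in some $R_v$ with $v\notin T$, and the restriction of $w$ to that cell belongs to $\cL_v$. Therefore the evaluation vector of $w$ lies in $\sum_{v\notin T}\cL_v$.

It remains to check that $\rho_S$ is injective on these polynomials. If $\rho_S(w)=0$, then on $S$ the polynomial $w$ agrees with a combination of $x^{t+1},\dots,x^{t+h}$. By \eqref{eq:hall}, $\deg w\le h+t<|S|$, so the two polynomials are equal. Thus $x^{t+1}$ divides $fP_T$. Since $P_T(0)\neq0$ and $\deg f\le t$, we get $f=0$.
\end{IEEEproof}

\begin{prop}\label{prop:B}
Under Rule B, the distance is less than $d^*$ with probability at most $1/n$.
\end{prop}

\begin{IEEEproof}
For $\ell\in\cL_v$ and $0\le j\le t$, the vector $(\alpha^j\ell(\alpha))_\alpha$ lies in the space $\bigoplus_AV_{2t}|_A$, which has dimension $\Lambda$. So the matrix of linear forms $M_S$ depends only on the functional $w\mapsto\sum_\alpha w(\alpha)e^S_\alpha$ on this space. Consequently, as $S$ varies, at most $p^\Lambda$ different matrices occur.

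By Lemma~\ref{lem:rado} and the Schwartz--Zippel lemma, each of them has rank less than $t+1$ with probability at most $(t+1)/q$. As $p>n$, the total is at most $(t+1)/p^2\le1/n$.
\end{IEEEproof}

We now make $\Lambda$ small. By Lemma~\ref{lem:uniform} the cells have essentially two sizes, and we place them on cosets of two subgroups.

\begin{lem}\label{lem:points}
For the multigraph of Lemma~\ref{lem:uniform}, there are a prime $p\le n^{O(1)}$ and coordinates in $\F_p^*$ such that $\Lambda\le33g^6$.
\end{lem}

\begin{IEEEproof}
Put $m=\lceil\bar m\rceil$ and $\sigma=\lceil s-2b/g\rceil$. Both lie between $1$ and $n$. Set $z_A=m$ for the cells $A=A_{uv}$, and $z_A=\sigma$ for the cells $A=A_v$. Since $\sum_v|\delta_v|\le2\sum_{u<v}|\epsilon_{uv}|$,
$$\mu:=\sum_A\big||A|-z_A\big|\le\sum_{u<v}(|\epsilon_{uv}|+1)+\sum_v(|\delta_v|+1)\le28g^3 .$$

Take a prime $p\equiv1\pmod{\sigma mn}$ of size $n^{O(1)}$. For each cell $A$, choose a coset $F_A$ of the subgroup of $\F_p^*$ of order $z_A$, and place $\min\{|A|,z_A\}$ coordinates of $A$ in $F_A$. Call the other coordinates of $A$ \emph{surplus}, and the unused points of $F_A$ \emph{vacant}. Together they number $\mu$, over all cells. The number of cells plus the number of surplus coordinates is at most $n$, and the subgroup of order $\sigma m$ has at least $n$ cosets. We put the sets $F_A$ and the surplus coordinates in different cosets of that subgroup, so that they are disjoint.

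The set $F_A$ is the zero set of a binomial $x^{z_A}-\gamma_A$. Let $B$ be the product of $x-\beta$ over all vacant points $\beta$. Then
$$B\,P_T=f_T\prod_{A\subseteq Y(T)}(x^{z_A}-\gamma_A),$$
where the roots of $f_T$ are the surplus coordinates in $Y(T)$ and the vacant points of the cells outside $Y(T)$. In particular $\deg f_T\le\mu$. Hence
$$B\cdot V_{2t}\subseteq\spn\Big\{x^{i\sigma+jm+l}:\ 0\le i\le g,\ \ 0\le j\le\tbinom g2,\ \ 0\le l\le\mu+2t\Big\}.$$
The polynomial $B$ is nonzero at every coordinate, so multiplying by it does not change $\dim V_{2t}|_A$.

On $F_{A_v}$ the function $x^\sigma$ is constant, and the displayed space has dimension at most $(\binom g2+1)(\mu+2t+1)$ there. On $F_{A_{uv}}$ the function $x^m$ is constant, and the dimension is at most $(g+1)(\mu+2t+1)$. Each surplus coordinate adds at most one. Therefore
$$\Lambda\le\Big[g\Big(\tbinom g2+1\Big)+\tbinom g2(g+1)\Big](\mu+2t+1)+\mu\le g^3\cdot29g^3+28g^3\le33g^6 .$$
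\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{th:main}]
If $b\le k_2$, every loopless multigraph on $[g]$ with $b$ edges is admissible, and Lemma~\ref{lem:TB} attains \eqref{eq:bound}. If no admissible multigraph exists, Lemma~\ref{lem:nec} gives $D(n,k,r)\le d^*-1$, and Lemma~\ref{lem:TB} attains this value.

In the overlapping case, apply Proposition~\ref{prop:A}, or Proposition~\ref{prop:B} with Lemma~\ref{lem:points}. The distance condition fails with probability at most $1/n$, and locality fails with probability at most $n/q\le1/n$. The better of the two rules gives $\log q=O(\min\{r,g^6\}\log n)$. Finally, $g\le2n/r$ and $\min\{r,g^6\}\le(rg)^{6/7}\le(2n)^{6/7}$.
\end{IEEEproof}

\section{Explicit Codes, and the Limits of Reed-Solomon Subcodes}\label{sec:more}

\subsection{Explicit codes with a bounded number of groups}

When $g$ is fixed, the randomness can be removed, and both the characteristic and the evaluation points can be prescribed. As in \cite{TPD}, we turn each determinant into a nonzero polynomial of low degree in a single field element.

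\begin{theo}
In the overlapping case, let $p>n$ be any prime power, and take any $n$ distinct elements of $\F_p^*$ as coordinates. Then there is an explicit choice of the $\ell_v$, over an extension of $\F_p$ whose degree depends only on $g$, for which \eqref{eq:local} and \eqref{eq:global} give an optimal LRC.
\end{theo}

\begin{IEEEproof}
A group contains at most $g$ cells and $\dim V_t\le2^g(t+1)$, so $\dim\cL_v\le N:=2^gg^2$. Let $\omega$ have degree $N^g$ over $\F_p$. Number the basis of $\cL_v$ by $i=0,1,\dots$, and give its $i$-th vector the coefficient $\omega^{iN^{v-1}}$.

The minor in Lemma~\ref{lem:rado} is linear in the coefficients of each of its rows. By uniqueness of base-$N$ expansions, its distinct monomials become distinct powers of $\omega$, with exponents below $N^g$. So the minor stays nonzero. For the same reason $\ell_v(\alpha)\ne0$ for every $\alpha\in R_v$.
\end{IEEEproof}

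An admissible multigraph can be found among at most $(b+1)^{g^2}$ candidates. For fixed $g$ and $p\le n^{O(1)}$, the whole construction therefore runs in deterministic polynomial time.

\subsection{Reed-Solomon subcodes do not suffice}

The codes of \cite{TB,KBTY} inherit their distance from an RS code that contains them. No choice of field or evaluation points extends this method to all parameters.

\begin{theo}
Let $r\ge2$, $n=5r+3$ and $k=3r-1$, so that $D(n,k,r)=2r+3$. Over no field is a linear $(n,k,r)$ LRC contained in a generalized RS code of length $n$ and distance $2r+3$.
\end{theo}

\begin{IEEEproof}
Suppose $C$ is such an LRC. After extending the field and rescaling the coordinates, we may assume that $C^\perp$ contains the evaluations, at $n$ distinct points, of all polynomials of degree at most $2r+1$.

Carry out the proof of Lemma~\ref{lem:nec}, taking each $R_v$ to be the support of a parity check $\ell_v\in C^\perp$. Before its last step, that proof gives a multigraph on five vertices with at least two edges, counting loops. Any three vertices span at most one edge. The multigraph therefore consists of two disjoint edges and no loops. So each $R_v$ has size $r+1$, exactly $5r+1$ coordinates lie in only one group, and one group, say $R_5$, meets no other. In particular the $\ell_v$ are linearly independent.

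We have $\dim C^\perp=2r+4$ and $5+(2r+2)-(2r+4)=3$. Hence there is a three-dimensional space $W$ of polynomials of degree at most $2r+1$ whose evaluation vectors have the form $\sum_vy_v(w)\ell_v$, with each $y_v$ linear. The functional $y_5$ is nonzero on $W$. Otherwise some nonzero $w$ would have $y_1(w)=y_2(w)=y_5(w)=0$, and hence at least $3r+1$ zeros. Choose a basis $w_0,w_1,w_2$ of $W$ on which $y_5$ takes the values $1,0,0$.

Some nonzero quadratic form $F$ vanishes at the five vectors $(y_v(w_0),y_v(w_1),y_v(w_2))$. The polynomial $F(w_0,w_1,w_2)$ vanishes at every coordinate that lies in only one group. Its degree is at most $4r+2<5r+1$, so it is zero. Since $F(1,0,0)=0$, this identity reads
$$w_0\,F_1(w_1,w_2)+F_2(w_1,w_2)=0,$$
with $F_1$ a linear form and $F_2$ a quadratic form. We have $F_1\ne0$, since otherwise factoring $F_2$ would show that $w_1$ and $w_2$ are proportional.

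On $R_5$ the polynomials $w_1,w_2$ vanish and $w_0$ does not. Thus the nonzero polynomial $F_1(w_1,w_2)$ has a double zero at each of $r+1$ points. Its degree is at most $2r+1$, which is a contradiction.
\end{IEEEproof}

\section{Conclusions}

Optimal LRCs exist for all $(n,k,r)$ over fields of subexponential size, and over fields of polynomial size when either the locality or the number of repair groups is bounded. The statement one would most like is that $q=n^{O(1)}$ always suffices. We have neither proved nor disproved it. What remains is the overlapping case with both $r$ and $n/r$ unbounded. In that range it is also open to attain our bound by an explicit construction.

\begin{thebibliography}{99}

\bibitem{GHSY} P.~Gopalan, C.~Huang, H.~Simitci, and S.~Yekhanin, ``On the locality of codeword symbols,'' \emph{IEEE Trans. Inf. Theory}, vol.~58, no.~11, 2012.

\bibitem{PD} D.~S. Papailiopoulos and A.~G. Dimakis, ``Locally repairable codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~10, 2014.

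\bibitem{TPD} I.~Tamo, D.~S. Papailiopoulos, and A.~G. Dimakis, ``Optimal locally repairable codes and connections to matroid theory,'' arXiv:1301.7693, 2013.

\bibitem{TB} I.~Tamo and A.~Barg, ``A family of optimal locally recoverable codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~8, 2014.

\bibitem{ZY} A.~Zeh and E.~Yaakobi, ``Bounds and constructions of codes with multiple localities,'' in \emph{Proc. IEEE ISIT}, 2016.

\bibitem{KBTY} O.~Kolosov, A.~Barg, I.~Tamo, and G.~Yadgar, ``Optimal LRC codes for all lengths $n\le q$,'' arXiv:1802.00157, 2018.

\bibitem{SDYL} W.~Song, S.~H. Dau, C.~Yuen, and T.~J. Li, ``Optimal locally repairable linear codes,'' \emph{IEEE J. Sel. Areas Commun.}, vol.~32, no.~5, 2014.

\bibitem{WZ} A.~Wang and Z.~Zhang, ``An integer programming based bound for locally repairable codes,'' arXiv:1409.0952, 2014.

\bibitem{WFEH} T.~Westerb\"ack, R.~Freij-Hollanti, T.~Ernvall, and C.~Hollanti, ``On the combinatorics of locally repairable codes via matroid theory,'' arXiv:1501.00153, 2015.

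\bibitem{CFMST} H.~Cai, C.~Fan, Y.~Miao, M.~Schwartz, and X.~Tang, ``Optimal locally repairable codes: An improved bound and constructions,'' arXiv:2011.04966, 2020.

\bibitem{Kh} M.~Khabbazian, ``On finding the largest minimum distance of locally recoverable codes,'' arXiv:1809.09227, 2018. See also the later version with M.~M\'edard, subtitled ``A graph theory approach.''

\bibitem{DSY} S.~H. Dau, W.~Song, and C.~Yuen, ``On the existence of MDS codes over small fields with constrained generator matrices,'' in \emph{Proc. IEEE ISIT}, 2014.

\bibitem{GHJY} P.~Gopalan, C.~Huang, B.~Jenkins, and S.~Yekhanin, ``Explicit maximally recoverable codes with locality,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~9, 2014.

\bibitem{HYH} B.~Han, H.~Yildiz, and B.~Hassibi, ``On codes with support-constrained parity checks,'' arXiv:2605.08644, 2026.

\bibitem{Rado} R.~Rado, ``A theorem on independence relations,'' \emph{Quart. J. Math.}, vol.~13, 1942.

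\bibitem{Oxley} J.~Oxley, \emph{Matroid Theory}, 2nd ed. Oxford University Press, 2011.

\bibitem{Schwartz} J.~T. Schwartz, ``Fast probabilistic algorithms for verification of polynomial identities,'' \emph{J. ACM}, vol.~27, no.~4, 1980.

\bibitem{Linnik} Yu.~V. Linnik, ``On the least prime in an arithmetic progression. I. The basic theorem,'' \emph{Mat. Sbornik}, vol.~15(57), 1944.

\end{thebibliography}

\end{document}
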